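\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rk}{rk}

\title{Sharp degree bound for faithful unit distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{faithful dimension} of a graph is the least $n$ such that its vertices can be placed at distinct points of $\R^n$, with two points at distance $1$ exactly when the vertices are adjacent. How large can it be for a graph of maximum degree $d$? Erd\H{o}s and Simonovits proved the bound $2d+1$ in 1980, and Maehara and R\"odl obtained $2d$ in 1990.

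We show that the answer is exactly $d+1$ for every $d\ge3$. We also find all extremal graphs: dimension $d$ suffices if and only if the graph avoids one explicit pattern, which comes from an example of Alon and Kupavskii. In particular, the faithful dimension of a $K_{3,3}$-free graph of maximum degree $d$ is at most $d$.
\end{abstract}

\section{Introduction}\label{sc:intro}

For a finite simple graph $G$, a \emph{faithful realisation} of $G$ in $\R^n$ is an injection $x:V(G)\to\R^n$ such that $|x_u-x_v|=1$ if and only if $uv\in E(G)$. The \emph{faithful dimension} $\Dim(G)$ is the least $n$ for which such a realisation exists. If non-adjacent vertices are also allowed to be at distance $1$, one gets the \emph{dimension} of $G$, introduced by Erd\H{o}s, Harary and Tutte~\cite{EHT}. This paper determines how large $\Dim(G)$ can be in terms of the maximum degree $d$ of $G$.

The problem goes back to Erd\H{o}s and Simonovits~\cite{ES}, who proved that the dimension is at most $d+2$ and the faithful dimension is at most $2d+1$. The first bound was made sharp by Frankl, Kupavskii and Swanepoel~\cite{FKS}: the dimension is at most $d$, unless $d=3$ and $G$ contains $K_{3,3}$. Their construction puts large sets of vertices into mutually orthogonal subspaces, so it creates many additional unit distances.

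Less was known in the faithful setting. Maehara~\cite{Ma} independently gave a bound cubic in $d$, and Maehara and R\"odl~\cite{MR} proved $\Dim(G)\le 2d$. To our knowledge, this is the best bound stated so far for all graphs (see also~\cite{AK,HI}). Alon and Kupavskii~\cite{AK} showed that $\Dim(G)\le d$ if $G$ is bipartite and no three vertices of degree $d$ have the same neighbourhood. They also showed that $K_{d,d}$ minus a matching of size $d-3$ has no faithful realisation in $\R^d$.

The closest recent result is the Delta Theorem of Hall~\cite{Ha}, which settles a conjecture of Maehara on orthogonal representations. Applied to the complement of $G$, it gives non-zero vectors in $\R^{d+1}$ that are orthogonal exactly along the edges of $G$. These vectors may coincide for \emph{twins}, that is, for vertices with the same neighbourhood. For a graph without twins, rescaling them gives $\Dim(G)\le d+1$.

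We first give the exact answer for all graphs.

\begin{theorem}\label{th:1}
Let $d\ge3$. The largest faithful dimension of a graph of maximum degree at most $d$ is $d+1$.
\end{theorem}

Our main result says precisely when the last dimension is needed. The following pattern is extracted from the examples in~\cite{AK}.

\begin{definition}\label{df:staircase}
A \emph{$d$-staircase} in $G$ consists of distinct vertices $a_1,\dots,a_d$ and distinct vertices $b_1,\dots,b_d$ such that
\begin{itemize}
\item $a_ib_j\in E(G)$ whenever $i\le3$, or $j\le 3$, or $j<i$;
\item $a_ib_i\notin E(G)$ for every $i\ge4$.
\end{itemize}
The two sequences may share vertices, and $a_i=b_i$ is allowed for $i\ge4$.
\end{definition}

\begin{theorem}\label{th:2}
Let $d\ge3$ and let $G$ have maximum degree at most $d$. Then $\Dim(G)\le d$ if and only if $G$ has no $d$-staircase.
\end{theorem}

Every staircase contains $K_{3,3}$, so we obtain the following.\footnote{As we recall it, \cite{ES} proposes $d$ as the true bound, with $K_{3,3}$ as the exception. We have not been able to check the original wording. In any case, Theorem~\ref{th:2} lists all exceptions to this bound.}

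\begin{corollary}\label{cor:1}
Let $d\ge3$. Every graph of maximum degree at most $d$ with no $K_{3,3}$ subgraph has a faithful realisation in $\R^d$.
\end{corollary}

The clique $K_{d+1}$ shows that Corollary~\ref{cor:1} is best possible. For $d\in\{1,2\}$ the bound $\Dim(G)\le d$ is trivial.

Let us outline the proof of Theorem~\ref{th:2}. We work with distance $\sqrt2$ instead of $1$, since two unit vectors are at distance $\sqrt2$ exactly when they are orthogonal. We divide the vertices into levels $0,\dots,d$, so that a vertex of level $k$ has exactly $k$ neighbours of lower level. We then build an orthogonal representation one dimension at a time. To pass from $\R^k$ to $\R^{k+1}$, we give the existing vectors a small generic new coordinate, introduce the vertices of level $k$, and restore orthogonality by the implicit function theorem. After $d$ steps only the vertices of level $d$ are missing. They are placed off the unit sphere, and a last perturbation removes the unwanted distances.

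Most of the work concerns twins. Three twins need a whole circle of possible positions, which forces a dependence among their neighbours. This is easy to arrange except when two triples of twins are joined to each other. In Lemma~\ref{lm:structure} we use the absence of staircases to describe these \emph{critical pairs}. In Lemma~\ref{lm:levels} we choose levels adapted to them, and in Lemma~\ref{lm:orth} we construct the orthogonal representation.

Several ingredients come from earlier work. Choosing each vector orthogonal to its earlier neighbours is the method of Lov\'asz, Saks and Schrijver~\cite{LSS}. Our levels modify the greedy order used by Hall~\cite{Ha}. The transversality condition that we maintain is a form of the Strong Arnold Property of Colin de Verdi\`ere~\cite{CdV}. Placing an independent set of vertices of degree $d$ off the sphere is an idea from~\cite{AK,FKS}. We prove everything we need, apart from K\H{o}nig's matching theorem and standard facts of analysis.

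Section~\ref{sc:toy} illustrates the method with a short proof of the form of Hall's theorem quoted above. Section~\ref{sc:pre} contains the lower bound and the lemma that adds a dimension. Sections~\ref{sc:twins}, \ref{sc:levels} and~\ref{sc:orth} prove Lemmas~\ref{lm:structure}, \ref{lm:levels} and~\ref{lm:orth}, respectively. Both theorems are deduced in Section~\ref{sc:final}, and Section~\ref{sc:disc} lists some questions.

\section{Toy example}\label{sc:toy}

In this section we allow one more dimension and do not ask for distinct points. The only tool is Lemma~\ref{lm:lift} below. The section is not needed for the general proof.

\begin{proposition}[Hall~\cite{Ha}]\label{pr:toy}
If $G$ has maximum degree at most $d$, then there are non-zero vectors $x_v\in\R^{d+1}$, $v\in V(G)$, such that $\ip{x_u}{x_v}=0$ if and only if $uv\in E(G)$.
\end{proposition}

\begin{proof}
For $k=0,1,\dots$, consider the vertices that have no level yet and have at most $k$ neighbours of level less than $k$. Give level $k$ to a maximal independent set of them. By induction, every vertex that has no level before step $k$ has at least $k$ neighbours of level less than $k$. So all levels are at most $d$, and a vertex of level $k$ has exactly $k$ neighbours of lower level.

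Let $Q(v)$ consist of the vectors $e_u$ for these neighbours $u$ of $v$. We construct stages $\pi_0,\dots,\pi_{d+1}$, in the sense of Definition~\ref{df:stage}, with the following property: if $v$ has level at least $k$, then its neighbours of level less than $k$ span $\R^k$ under $\pi_k$. This property allows us to apply Lemma~\ref{lm:lift} to $\pi_k$. It passes to $\pi_{k+1}$ by L1, since a vertex of level greater than $k$ has at least $k+1$ neighbours of level at most $k$.

Put $x_v=\pi_{d+1}(e_v)$. Adjacent vertices get orthogonal vectors. Now let $u\ne v$ be non-adjacent, where $v$ has level $k$ and $u$ has level at most $k$. By L1, the set $Q(v)\cup\{e_u\}$ spans $\R^{k+1}$ under $\pi_{k+1}$. The non-zero vector $\pi_{k+1}(e_v)$ is orthogonal to $\pi_{k+1}(Q(v))$, so it is not orthogonal to $\pi_{k+1}(e_u)$. By L2, $\ip{x_u}{x_v}\neq0$.
\end{proof}

\section{Preliminaries}\label{sc:pre}

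Throughout, $N(v)$ is the neighbourhood of $v$ in $G$. Every vertex is regarded as non-adjacent to itself. For a set $U$ of vectors, $\dim U$ is the dimension of its linear span.

\subsection{Staircases}

The following argument is that of Alon and Kupavskii~\cite{AK}.

\begin{claim}\label{cl:lower}
A graph with a $d$-staircase has no faithful realisation in $\R^d$.
\end{claim}

\begin{proof}
Suppose it has one, and identify vertices with points. The points $a_1,a_2,a_3$ lie on a sphere around $b_1$, so they are not collinear. Hence the points equidistant from them form an affine subspace of dimension $d-2$, and this subspace contains $b_1,\dots,b_d$. Likewise, $b_1,b_2,b_3$ are not collinear. For $i\ge4$, the affine function $|x-a_i|^2-|x-a_1|^2$ vanishes at $b_1,\dots,b_{i-1}$ but not at $b_i$. So $b_1,\dots,b_d$ are affinely independent, a contradiction.
\end{proof}

\subsection{Adding a dimension}

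Let $V$ be a finite set with a \emph{level} function $\ell:V\to\mathbb Z_{\ge0}$, and let $(e_v)_{v\in V}$ be the standard basis of $\R^V$. For each $v$, let $Q(v)\subseteq\R^V$ be a set of $\ell(v)$ vectors. Let $\mathcal E$ be the finite set consisting of all $e_v$ and all members of the sets $Q(v)$. For $U\subseteq\mathcal E$, let $\rk_k(U)$ be the dimension of the span of $U$ after the coordinates of level greater than $k$ are deleted.

\begin{definition}\label{df:stage}
A \emph{$k$-stage} is a linear map $\pi:\R^V\to\R^k$ such that
\begin{itemize}
\item[S1] $\pi(e_v)=0$ if and only if $\ell(v)\ge k$;
\item[S2] $\ip{\pi(e_v)}{\pi(q)}=0$ whenever $\ell(v)<k$ and $q\in Q(v)$;
\item[S3] the left-hand sides in S2, as functions of the vectors $\pi(e_u)$ with $\ell(u)<k$, have linearly independent differentials at $\pi$.
\end{itemize}
\end{definition}

The zero map is a $0$-stage.

\begin{lemma}\label{lm:lift}
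Let $\pi$ be a $k$-stage such that $\pi(Q(v))$ is a basis of $\R^k$ for every $v$ of level $k$. Then there is a $(k+1)$-stage $\pi'$ such that, for all $U,U'\subseteq\mathcal E$,
\begin{itemize}
\item[L1] $\dim\pi'(U)\ge\min(\dim\pi(U)+1,\ \rk_k(U))$;
\item[L2] the rank of the matrix $(\ip{\pi'(q)}{\pi'(q')})_{q\in U,\,q'\in U'}$ is at least the rank of the corresponding matrix for $\pi$. In particular, $\dim\pi'(U)\ge\dim\pi(U)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $U\subseteq\mathcal E$ with $\rk_k(U)>\dim\pi(U)$, choose $q_U$ in the span of $U$ such that $\pi(q_U)=0$ and $q_U$ has a non-zero coordinate of level at most $k$. Choose a linear functional $f$ on $\R^V$ such that $f(e_v)=0$ exactly when $\ell(v)>k$, and $f(q_U)\ne0$ for all these $U$.

On the space of linear maps $\psi:\R^V\to\R^k$ that vanish on all $e_v$ with $\ell(v)>k$, define
\[
\Phi(\psi)=\bigl(\ip{\psi(e_v)}{\psi(q)}\bigr)_{\ell(v)\le k,\ q\in Q(v)}.
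\]
Then $\Phi(\pi)=0$. We claim that the differential of $\Phi$ at $\pi$ is onto. If $\ell(v)=k$, then $\pi(e_v)=0$, so the derivative of the $(v,q)$ coordinate in a direction $\delta$ is $\ip{\delta(e_v)}{\pi(q)}$. As $\pi(Q(v))$ is a basis, these derivatives can be prescribed by choosing $\delta$ on level $k$. By S3, the remaining derivatives can then be prescribed by choosing $\delta$ on the lower levels.

By the implicit function theorem, for small $\eta>0$ there are maps $\psi_\eta$, tending to $\pi$ as $\eta\to0$, with $\Phi(\psi_\eta)=\bigl(-\eta^2f(e_v)f(q)\bigr)_{v,q}$. Put $\pi'=(\psi_\eta,\eta f)$. This map satisfies S1 and S2 for small $\eta$. It satisfies S3 because the differential of $\Phi$ is still onto at $\psi_\eta$.

Finally, rank is lower semicontinuous. The inner products for $\pi'$ tend to those for $\pi$, which gives L2. Also, for small $\eta$,
\[
\dim\pi'(U)=\dim(\psi_\eta,f)(U)\ge\dim(\pi,f)(U),
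\]
and L1 follows from the choice of $f$.
\end{proof}

\subsection{Generic matrices}

\begin{claim}\label{cl:konig}
Suppose that the non-zero entries of a real matrix with row set $J$ are algebraically independent over $\mathbb Q$. Then its rank is the minimum, over $I\subseteq J$, of $|J\setminus I|$ plus the number of columns that have a non-zero entry in a row of $I$.
\end{claim}

\begin{proof}
No cancellation occurs in any minor. So the rank is the largest number of non-zero entries in distinct rows and columns, and K\H{o}nig's theorem applies.
\end{proof}

\section{Describing the critical pairs}\label{sc:twins}

From now until the end of the proof of Theorem~\ref{th:2}, let $d\ge3$ and let $G$ be a graph of maximum degree at most $d$ with no $d$-staircase.

A \emph{class} is a maximal set of vertices with the same neighbourhood. For a class $T$ we denote this neighbourhood by $N(T)$. Classes are independent sets, and two classes are either completely joined or not joined at all. A class is \emph{large} if it has at least three vertices. Let $H$ be an induced subgraph of $G$ that contains two vertices from each large class and one vertex from each other class. In the end, a large class will be placed on the great circle spanned by two vectors.

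A large class is \emph{tight} if its vertices in $H$ have degree at least $d-1$ in $H$. Every class of size at least two loses a vertex in $H$. Hence a tight class is joined to at most one class of size at least two. Two tight classes $T,T'$ that are joined to each other form a \emph{critical pair}. In this case $|T|=|T'|=3$, each of the sets $N(T)\setminus T'$ and $N(T')\setminus T$ has exactly $d-3$ vertices, and none of these vertices has a twin. The two sets may intersect. Classes from different critical pairs are distinct and are not joined.

\begin{definition}
Let $\{T,T'\}$ be a critical pair. A \emph{chain} of $T$ of length $s\ge0$ consists of vertices $\gamma_1,\dots,\gamma_s\in N(T')\setminus T$ and distinct vertices $\sigma_1,\dots,\sigma_s\in N(T)\setminus T'$ such that each $\gamma_i$ is non-adjacent to $\sigma_i$ and is adjacent to every vertex of
\[
N_i(T):=N(T)\setminus\{\sigma_1,\dots,\sigma_i\}.
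\]
Chains of $T'$ are defined symmetrically. We write them as $(\rho_i,\zeta_i)_{i\le r}$, so $\rho_i$ is non-adjacent to $\zeta_i$ and is adjacent to every vertex of $N_i(T')=N(T')\setminus\{\zeta_1,\dots,\zeta_i\}$. The two chains are \emph{disjoint} if $\gamma_i\ne\zeta_j$ and $\sigma_i\ne\rho_j$ for all $i,j$.
\end{definition}

The vertices $\gamma_i$ are automatically distinct, and $|N_i(T)|=d-i$. Thus $\gamma_i$ has at most $i$ neighbours outside $N_i(T)$. The same holds for $\rho_i$ and $N_i(T')$.

For each critical pair $g$, choose which class is called $T$, and choose disjoint chains of $T$ and $T'$ with $r\le s\le r+1$, so that $r+s$ is as large as possible. Write $T\cap V(H)=\{t,t^*\}$ and put
\begin{align*}
Y&=N_r(T')\setminus T, & B&=(T'\cap V(H))\cup\{\rho_1,\dots,\rho_r\},\\
X&=N_s(T)\setminus(T'\cup\{\rho_1,\dots,\rho_r\}), & X^+&=\{v\in X: Y\not\subseteq N(v)\}.
\end{align*}
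Then $|Y|=d-3-r$, $|B|=r+2$, and $\gamma_1,\dots,\gamma_s\in Y$. Every vertex of $B$ is adjacent to all of $T\cup Y$. Every vertex of $X$ is adjacent to all of $T\cup\{\gamma_1,\dots,\gamma_s\}$. We add the index $g$ to this notation when several pairs are involved.

\begin{lemma}\label{lm:structure}
The following hold for all critical pairs $g$ and $h$.
\begin{itemize}
\item[C1] $Y_g$ contains a vertex other than the vertices $\gamma^g_i$.
\item[C2] If $g\ne h$, then $|Y_g\cup Y_h|\ge d-3$ and $B_g\cap B_h=\emptyset$.
\item[C3] If $\rho^g_i\in Y_h$, then $B_h\cap N_i(T'_g)=\emptyset$.
\item[C4] If $I$ is a non-empty set of critical pairs and $v\in X^+_g$ for all $g\in I$, then
\[
\Bigl|\bigcup_{g\in I}Y_g\setminus N(v)\Bigr|\ge|I|+1.
\]
\end{itemize}
\end{lemma}

The lemma rests on the following restriction on how two chains can meet.

\begin{claim}\label{cl:descent}
Let $A$ and $A'$ be classes from different critical pairs. Let $u_i$ and $u'_j$ denote the first entries (the $\gamma$'s or the $\rho$'s) of their chains. If $u_i\in N_j(A')$, where $i\ge1$ and $j\ge0$, then $i\ge j+3$.
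\end{claim}

\begin{proof}
Among all counterexamples, for either order of $A$ and $A'$, take one with $i$ minimal. The vertex $u_i$ is adjacent to all of $A'$ and to $u'_1,\dots,u'_j$. Since $j\ge i-2$, it is adjacent to every vertex of $A'\cup\{u'_m:1\le m\le i-2\}$, a set of size at least $i+1$. So this set meets $N_i(A)$. As $A$ and $A'$ are not joined, we get $u'_m\in N_i(A)$ for some $m\le i-2$. This is a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:structure}]
If C1 fails, then $r+s=d-3$. List the three vertices of $T$ followed by $\zeta_1,\dots,\zeta_r,\gamma_s,\dots,\gamma_1$, and the three vertices of $T'$ followed by $\rho_1,\dots,\rho_r,\sigma_s,\dots,\sigma_1$. These two sequences form a $d$-staircase, a contradiction.

For C2, assume that $r_g\ge r_h$, so that $s_g\ge r_h$. By Claim~\ref{cl:descent}, the vertices $\gamma^g_1,\dots,\gamma^g_{r_h}\in Y_g$ lie outside $N_{r_h}(T'_h)\supseteq Y_h$. Hence $|Y_g\cup Y_h|\ge r_h+|Y_h|=d-3$. A vertex of $B_g\cap B_h$ would be adjacent to all of $T_g\cup T_h\cup Y_g\cup Y_h$, and so would have at least $d+3$ neighbours.

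For C3, note that $h\ne g$, because $\rho_i^g$ is adjacent to all of $Y_g$. Claim~\ref{cl:descent} gives $i\ge r_h+3$. If $\rho^h_j\in N_i(T'_g)$, then the same claim gives $j\ge i+3>r_h$, which is impossible. Also, $T'_h$ is not joined to $T'_g$.

For C4, first let $|I|=1$. Suppose that $v\in X$ is non-adjacent to exactly one vertex $y\in Y$. Then $y$ is not one of the $\gamma_i$, so $(v,y)$ extends the chain of $T'$ and the two chains remain disjoint. After exchanging the names $T$ and $T'$ if $r=s$, this contradicts the maximality of $r+s$. Now let $|I|\ge2$. The vertex $v$ has $3|I|$ neighbours in the classes $T_g$, $g\in I$, so it has at most $d-3|I|$ neighbours in $\bigcup_{g\in I}Y_g$. By C2, it is non-adjacent to at least $3|I|-3\ge|I|+1$ vertices of this union.
\end{proof}

\section{Assigning the levels}\label{sc:levels}

In this section we divide $V(H)$ into levels $L_0,L_1,\dots$ and write $\ell(v)=k$ for $v\in L_k$. We follow the greedy rule of Section~\ref{sc:toy}, with one main change. If the vertices of some $Y_g$ are placed too slowly, then the remaining ones must wait for $B_g$.

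At step $k\ge0$, the vertices of $L_0\cup\dots\cup L_{k-1}$ are called \emph{placed}. Let $y_g(k)$ be the number of placed vertices of $Y_g$. Step $k$ is as follows.
\begin{itemize}
\item[P1] A critical pair $g$ that has not stalled before \emph{stalls} if $y_g(k)=k-2<|Y_g|$. We then put $c_g=k$. The unplaced vertices of $Y_g$ are \emph{blocked by $g$} at the steps $c_g,\dots,c_g+r_g+1$.
\item[P2] If $g$ has not stalled and $y_g(k)=|Y_g|$, then $g$ is \emph{free}. We delete the two edges of $H$ between $t_g$ and $T'_g$, if they are still present.
\item[P3] In the current graph, consider the unplaced, unblocked vertices that have at most $k$ placed neighbours. Let $L_k$ be a maximal independent set of these vertices.
\end{itemize}
We require $L_0$ to contain all vertices of $H$ that lie in tight classes other than the classes $T'_g$. This is possible, since these vertices form an independent set. In particular, $\ell(t_g)=\ell(t_g^*)=0$. Let $H'$ be $H$ without all the edges that are ever deleted in P2.

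\begin{claim}\label{cl:stall}
Every critical pair $g$ either stalls or becomes free, and not both.
\begin{itemize}
\item If $g$ is free, then $y_g(k)\ge\min(k-1,|Y_g|)$ for all $k$.
\item If $g$ stalls, then $y_g(k)\ge k-1$ for all $k<c_g$. Moreover, $c_g+r_g\le d-2$, and no vertex of $B_g$ has level less than $c_g$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $g$ has not stalled at any step up to $k$, and that $y_g(k)<|Y_g|$. Then $y_g(k)\ge k-1$. Indeed, this is trivial for $k\le1$. For larger $k$, induction gives $y_g(k)\ge y_g(k-1)\ge k-2$, and equality would make $g$ stall. This proves the dichotomy and the bounds on $y_g(k)$.

If $g$ stalls, then $c_g-2<|Y_g|=d-3-r_g$, so $c_g+r_g\le d-2$. A vertex of $B_g$ is adjacent to $t_g^*$, so it is not in $L_0$. At a step $1\le k<c_g$ it has at least $2+y_g(k)>k$ placed neighbours, so it is not in $L_k$.
\end{proof}

For a pair that stalls at step $c$, and for $0\le i\le r$, define
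\begin{equation}\label{eq:phi}
\varphi_i(k)=c+i+|\{j: i<j\le r,\ \ell(\zeta_j)\le k\}|.
\end{equation}
Note that $c\le\varphi_i(k)\le c+r$.

\begin{lemma}\label{lm:levels}
The process has the following properties.
\begin{itemize}
\item[R1] Every vertex $v$ gets a level, and has exactly $\ell(v)$ neighbours of lower level in $H'$.
\item[R2] If $k<\ell(v)$ and $v$ is not blocked at step $k$, then $v$ has at least $k+1$ neighbours of level at most $k$ in $H'$.
\item[R3] Suppose that a pair stalls at step $c$, and that $\varphi_i(k)\le k\le c+r$. If $i\ge1$, then $\ell(\rho_i)\le k$. If $i=0$, then both vertices of $T'\cap V(H)$ have level at most $k$. In particular, all vertices of $B$ have level at most $c+r$.
\item[R4] Vertices of large classes have level at most $d-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell(v)=\infty$ if $v$ is never placed. Say that a neighbour $u$ of $v$ in $H'$ is \emph{counted at step $k$} if $\ell(u)<k$, or if $u\in B_h$ for some pair $h$ with $v\in Y_h$ that stalled before step $k$. Let $m_k(v)$ be the number of such neighbours. We shall prove by induction that
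\[
A(k):\qquad m_k(v)\ge k\quad\text{for every $v$ with }\ell(v)\ge k.
\]

We first show that $A(k+1)$ implies R3 for this value of $k$. Let $v$ be a vertex in question, and suppose that $\ell(v)>k$. The vertex $v$ has at most $i$ neighbours outside
\[
N_i(T')=T\cup Y\cup\{\zeta_{i+1},\dots,\zeta_r\}.
\]
A neighbour inside this set is counted at step $k+1$ only if it has level at most $k$. For $i\ge1$ this is C3, and for $i=0$ it holds because $v$ lies in no $Y_h$. Exactly $c-2$ vertices of $Y$ have level at most $k$, since the others are blocked at the steps $c,\dots,k$. Adding $t$, $t^*$ and the $\zeta_j$, we get $m_{k+1}(v)\le\varphi_i(k)\le k$. This contradicts $A(k+1)$.

The statement $A(0)$ is trivial. Assume $A(0),\dots,A(k)$, and let $\ell(v)\ge k$.

\smallskip
\textbf{Case 1: $v$ is blocked at step $k$ by a pair $g$.} By Claim~\ref{cl:stall} and C2, no vertex of $B_g$ is counted at step $c_g$. All of them are counted at step $k+1$. So
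\[
m_{k+1}(v)\ge m_{c_g}(v)+|B_g|\ge c_g+r_g+2\ge k+1.
\]

\textbf{Case 2: $v$ is not blocked at step $k$.} If $v\in Y_h$ and $h$ stalled before step $k$, then $c_h+r_h+1<k$. By $A(c_h+r_h+1)$ and the implication above, all of $B_h$ is placed. Thus every counted neighbour of $v$ is placed, and $v$ has at least $k$ placed neighbours in $H'$. If $v\in L_k$, then it has exactly $k$ by P3.

Suppose that $v\notin L_k$. We show that $v$ has at least $k+1$ neighbours of level at most $k$ in $H'$. If no edge at $v$ is deleted after step $k$, this follows from the maximality in P3. Otherwise $v\in T'_g$, where $g$ becomes free after step $k$. Then $|Y_g|>y_g(k)\ge k-1$, so $y_g(k+1)\ge k$ by Claim~\ref{cl:stall}. These $k$ vertices of $Y_g$ and the vertex $t_g^*$ are the required neighbours.

\smallskip
This proves $A(k+1)$. Since $m_k(v)\le d$ for all $k$, all levels are finite, and we have shown R1, R2 and R3.

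It remains to check R4. A large class that is not tight has degree at most $d-2$ in $H'$, and so does $T'_g$ when $g$ is free. For these classes we use R1. If $g$ stalls, then the vertices of $T'_g$ have level at most $c_g+r_g\le d-2$. All other tight classes have level $0$.
\end{proof}

\section{Constructing the orthogonal representation}\label{sc:orth}

For a free pair $g$, the vector of $t_g$ will eventually be replaced by a linear combination of the vectors of $Y_g$. Any such combination is orthogonal to $T'_g$, which restores the two deleted edges. To prepare for this, put
\[
\lambda_g=\sum_{y\in Y_g}\lambda_{g,y}e_y\in\R^{V(H)},
\]
where the real numbers $\lambda_{g,y}$, over all free $g$ and all $y\in Y_g$, are algebraically independent. For an edge $uv$ of $H'$ with $\ell(u)<\ell(v)$, define
\[
q(u,v)=\begin{cases}\lambda_g&\text{if $g$ is free, $u=t_g$ and $v\in X_g^+$},\\ e_u&\text{otherwise.}\end{cases}
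\]
Let $Q(v)$ be the set of all the vectors $q(u,v)$, and let $Q_k(v)$ be the set of those with $\ell(u)<k$. By R1, $|Q(v)|=\ell(v)$. All stages below refer to these data.

\begin{lemma}\label{lm:orth}
There is a $d$-stage $\pi$ with the following properties.
\begin{itemize}
\item[O1] If $u,v$ have levels less than $d$ and are non-adjacent in $H$, then $\ip{\pi(e_u)}{\pi(e_v)}\ne0$.
\item[O2] If $\ell(w)=d$, then $\pi(Q(w))$ is a basis of $\R^d$.
\item[O3] The two vertices of $H$ in any large class get linearly independent vectors.
\item[O4] If $g$ is free, then the vertices of $Y_g\cup\{t_g^*\}$ get linearly independent vectors.
\end{itemize}
\end{lemma}

We first check that the vectors $\lambda_g$ create no unwanted dependence.

\begin{claim}\label{cl:formal}
Let $k\le\ell(v)$. Let $U$ be either $Q_{k+1}(v)$, or $Q_{k+1}(v)\cup\{e_u\}$ for a vertex $u\notin N(v)$ of level at most $k$. Then $\rk_k(U)\ge\min(|U|,k+1)$.
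\end{claim}

\begin{proof}
Write $U=\{e_z:z\in Z\}\cup\{\lambda_g:g\in J\}$. All vertices of $Z$ have level at most $k$, and at most one of them lies outside $N(v)$. Also, $t_g^*\in Z$ for every $g\in J$. For $I\subseteq J$, let $Y_I$ be the set of vertices of level at most $k$ in $\bigcup_{g\in I}Y_g$. Claim~\ref{cl:konig}, applied to the coordinates outside $Z$, gives
\[
\rk_k(U)=\min_{I\subseteq J}\bigl(|J\setminus I|+|Z\cup Y_I|\bigr).
\]
For $I=\emptyset$ the expression equals $|U|$. Suppose that for some $g\in I$ the set $Y_g$ has a vertex of level greater than $k$. Then $y_g(k+1)\ge k$ by Claim~\ref{cl:stall}, and together with $t_g^*$ this gives $|Z\cup Y_I|\ge k+1$. For any other non-empty $I$ we have $Y_I=\bigcup_{g\in I}Y_g$. Then $|Y_I\setminus Z|\ge|I|$ by C4, and the expression is at least $|U|$.
\end{proof}

For the next three claims, suppose that $0\le K\le d$ and that stages $\pi_0,\dots,\pi_K$ have been obtained by successive applications of Lemma~\ref{lm:lift}. For a set $P$ of vertices we write $\pi_k(P)=\{\pi_k(e_v):v\in P\}$. By L1 and induction, for $k\le K$,
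\begin{equation}\label{eq:early}
\text{if $P$ has at least $j+1$ vertices of level at most $j$ for each $j<k$, then $\dim\pi_k(P)=k$.}
\end{equation}

\begin{claim}\label{cl:faithful}
Let $k\le K$. If $u,v$ have levels less than $k$ and are non-adjacent in $H$, then $\ip{\pi_k(e_u)}{\pi_k(e_v)}\ne0$.
\end{claim}

\begin{proof}
Assume that $\ell(u)\le\ell(v)=j$. Since Lemma~\ref{lm:lift} was applied to $\pi_j$, the set $\pi_j(Q(v))$ is a basis of $\R^j$. By Claim~\ref{cl:formal} and L1, the set $\pi_{j+1}(Q(v)\cup\{e_u\})$ spans $\R^{j+1}$. The vector $\pi_{j+1}(e_v)$ is non-zero and orthogonal to $\pi_{j+1}(Q(v))$, so it is not orthogonal to $\pi_{j+1}(e_u)$. By L2 this persists at later stages.
\end{proof}

The next claim shows that a blocked vertex loses nothing by waiting.

\begin{claim}\label{cl:window}
Suppose that a pair stalls at step $c$, and that $k:=c+r+2\le K$. Let $P$ consist of $t$, $t^*$ and the $c-2$ vertices of $Y$ of level less than $c$. Then $\dim\pi_j(P)=c$ for $c\le j\le K$, and $\pi_k(B)$ spans the orthogonal complement of $\pi_k(P)$ in $\R^k$.
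\end{claim}

\begin{proof}
For $j<c$, the set $P$ has $2+y(j+1)\ge j+1$ vertices of level at most $j$, by Claim~\ref{cl:stall}. So the first statement follows from~\eqref{eq:early} and L2. The vertices of $B$ have levels between $c$ and $c+r$ and are adjacent to all of $P$. Hence $\pi_k(B)$ is orthogonal to $\pi_k(P)$. It remains to prove that $\dim\pi_k(B)=r+2$.

For $0\le i\le r$, let $\kappa_i$ be the least integer $j\ge c$ with $\varphi_i(j)\le j$. As $\varphi_i$ is non-decreasing and at least $c$, we have $\varphi_i(\kappa_i)=\kappa_i$. By~\eqref{eq:phi}, the difference $\varphi_i(j)-\varphi_{i-1}(j)$ is $0$ if $\ell(\zeta_i)\le j$ and is $1$ otherwise. Therefore $\kappa_0\le\dots\le\kappa_r=c+r$, and $\kappa_i=\kappa_{i-1}$ implies $\ell(\zeta_i)\le\kappa_i$.

Put $B^i=(T'\cap V(H))\cup\{\rho_1,\dots,\rho_i\}$. By R3, all vertices of $B^i$ have level at most $\kappa_i$. We show by induction on $i$ that
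\[
\dim\pi_{\kappa_i+2}(B^i)=i+2.
\]
For $i=0$, apply L1 twice. Let $i\ge1$. If $\kappa_i>\kappa_{i-1}$, then $\dim\pi_{\kappa_i+1}(B^{i})\ge i+1$ by induction and L2, and one more application of L1 suffices. If $\kappa_i=\kappa_{i-1}$, then $\ell(\zeta_i)\le\kappa_i$. The vertex $\zeta_i$ is adjacent to all of $B^{i-1}$ and is non-adjacent to $\rho_i$. By S2 and Claim~\ref{cl:faithful}, at stage $\kappa_i+2$ its vector is orthogonal to the vectors of $B^{i-1}$ but not to that of $\rho_i$. So $\rho_i$ increases the dimension. The case $i=r$ completes the proof.
\end{proof}

\begin{claim}\label{cl:basis}
If $\ell(v)=K$, then $\pi_K(Q(v))$ is a basis of $\R^K$.
\end{claim}

\begin{proof}
Call $j\le K$ \emph{good} if $\pi_j(Q_j(v))$ spans $\R^j$. Since $|Q(v)|=K$, we need to show that $K$ is good. The number $0$ is good, so it suffices to find, for each good $j<K$, a larger good number.

If $v$ is not blocked at step $j$, then $\rk_j(Q_{j+1}(v))\ge j+1$ by R2 and Claim~\ref{cl:formal}. So $j+1$ is good by L1.

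Otherwise $v$ is blocked at step $j$ by a pair that stalled at a step $c\le j$. Put $k=c+r+2$. Then $j<k$, and $k\le K$ because $v$ stays blocked up to step $k-1$. Let $P$ be as in Claim~\ref{cl:window}. As $j$ is good and $\dim\pi_j(P)=c$, the matrix of inner products between $\pi_j(Q_j(v))$ and $\pi_j(P)$ has rank $c=|P|$. By L2 the same is true for $\pi_k$.

Now let $z\in\R^k$ be orthogonal to $\pi_k(Q_k(v))$. The set $Q_k(v)$ contains $e_b$ for every $b\in B$, so $z$ lies in the span of $\pi_k(P)$ by Claim~\ref{cl:window}. It is also orthogonal to $\pi_k(Q_j(v))$, so the rank statement forces $z=0$. Hence $k$ is good.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:orth}]
By Claim~\ref{cl:basis}, we can apply Lemma~\ref{lm:lift} repeatedly and obtain $\pi_0,\dots,\pi_d$. Put $\pi=\pi_d$. Then O1 is Claim~\ref{cl:faithful} and O2 is Claim~\ref{cl:basis}. Property O3 follows from R4 and L1, applied in the last two steps. Property O4 follows from Claim~\ref{cl:stall}, from~\eqref{eq:early} with $k=|Y_g|+1$, and from L2.
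\end{proof}

\section{Proof of Theorems~\ref{th:1} and~\ref{th:2}}\label{sc:final}

In this section we turn the stage $\pi$ from Lemma~\ref{lm:orth} into a faithful realisation with edge length $\sqrt2$. We first describe a manifold of nearby configurations in which all edges have the right length. We then show that a typical point of this manifold has no other pair at distance $\sqrt2$.

We use two elementary facts. A circle meets a sphere in at most two points unless it lies in the sphere. Also, for a unit vector $n$ and any point $z$,
\begin{equation}\label{eq:antipodal}
|z-n|=|z+n|=\sqrt2\quad\Longleftrightarrow\quad |z|=1\text{ and }\ip zn=0.
\end{equation}

\subsection{The space of configurations}

Let $V_0$ be the set of vertices of $H$ of level less than $d$, other than the vertices $t_g$ with $g$ free. Call $v\in V_0$ \emph{confined} if $v$ or one of its neighbours has a twin in $G$. A vertex with a neighbour that has a twin has degree at most $d-1$ in $H$, and hence level less than $d$. In particular, for a free pair $g$, all vertices of $H$ in $N(T_g)\cup N(T'_g)$ other than $t_g$ lie in $V_0$ and are confined.

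We use variables $x_v\in\R^d$ for $v\in V_0$, and $\nu_{g,y}\in\R$ for free $g$ and $y\in Y_g$. Write $\omega_g=\sum_{y\in Y_g}\nu_{g,y}x_y$. The \emph{base point} is given by
\[
\bar x_v=\pi(e_v)/|\pi(e_v)|,\qquad\bar\nu_{g,y}=\lambda_{g,y}|\pi(e_y)|.
\]
A bar always denotes the value at the base point. For example, $\bar\omega_g=\pi(\lambda_g)$. Consider the equations
\begin{itemize}
\item[E1] $|x_u-x_v|^2=2$ for every edge $uv$ of $H[V_0]$;
\item[E2] $\ip{x_v}{\omega_g}=0$ for every free $g$ and every $v\in X_g^+$;
\item[E3] $|x_v|^2=1$ for every confined $v$.
\end{itemize}
The base point satisfies them by S2. In any solution, adjacent confined vertices get orthogonal unit vectors.

\begin{claim}\label{cl:manifold}
Near the base point, the solutions of E1--E3 form a real analytic manifold.
\end{claim}

\begin{proof}
Consider the functions $\ip{x_u}{x_v}$ for the edges of $H[V_0]$, together with the left-hand sides of E2. For $\nu=\bar\nu$ they are, up to rescaling, among the functions in S2, and they do not involve the omitted vertices $t_g$. By S3 their differentials at the base point are independent. They all remain zero when we multiply a single $\bar x_v$ by a scalar and divide all $\bar\nu_{g,v}$ by that scalar. This operation changes $|x_v|^2$ to first order and changes no other norm. So the differentials stay independent when we add all the functions $|x_v|^2$, $v\in V_0$. Since $|x_u-x_v|^2=|x_u|^2+|x_v|^2-2\ip{x_u}{x_v}$, the differentials of E1--E3 are independent too.
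\end{proof}

Let $M$ be a connected neighbourhood of the base point in this manifold. We shall shrink it finitely many times without further mention. By O1 and O3, on $M$ we have
\begin{equation}\label{eq:lowpairs}
|x_u\pm x_v|^2\ne2\quad\text{for all distinct non-adjacent }u,v\in V_0,
\end{equation}
and any two vertices of $V_0$ in the same large class get independent vectors. We now put back the vertices $t_g$.

\begin{claim}\label{cl:t}
Let $g$ be free. At each point of $M$ there is a unit vector $x_{t_g}$, proportional to a non-zero vector $\omega_g+\sum_i\beta_ix_{\gamma_i}$, which is independent of $x_{t_g^*}$ and orthogonal to $x_v$ for every neighbour $v$ of $t_g$ in $H$.
\end{claim}

\begin{proof}
The neighbours of $t_g$ in $H$ are the vertices of $B$, the vertices of $X$, and $\sigma_1,\dots,\sigma_s$. For any $\beta_i$, the vector $\omega_g+\sum_i\beta_ix_{\gamma_i}$ is a combination of the vectors of $Y$, so it is orthogonal to the vectors of $B\cup(X\setminus X^+)$. It is orthogonal to the vectors of $X^+$ by E2, since these vertices are adjacent to all $\gamma_i$. The matrix $(\ip{x_{\gamma_i}}{x_{\sigma_j}})$ is triangular, and its diagonal entries are non-zero by O1. So the $\beta_i$ can be chosen to make the vector orthogonal to every $x_{\sigma_j}$.

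By C1, some $y\in Y$ is not one of the $\gamma_i$, and its coefficient $\nu_{g,y}$ is non-zero. By O4, the resulting vector is therefore not a multiple of $x_{t_g^*}$.
\end{proof}

Next we place the vertices of level $d$, which we call \emph{top} vertices. They form an independent set. A top vertex $w$ has degree $d$ in $H$, so its neighbours have no twins and lie in $V_0$. By R4, its class has at most two vertices.

By O2, the vectors $\bar x_u$, $u\in N(w)$, form a basis. Let $h$ be the vector with $\ip h{\bar x_u}=1$ for all $u\in N(w)$. The points at distance $\sqrt2$ from all these $\bar x_u$ are the points $\tau h$ with
\[
\tau^2|h|^2-2\tau-1=0.
\]
This gives two points $\bar x_w^+$ and $\bar x_w^-$, at distance $2\sqrt{1+|h|^2}/|h|>2$ from each other. Neither is a unit vector, since $|\tau h|^2=1+2\tau$ and $\tau\ne0$.

For either root, the $d$ vectors $\tau h-\bar x_u$ are independent. Indeed, a non-zero vector orthogonal to all of them would be a multiple of $h$. This would give $\tau|h|^2=1$, whereas $\tau|h|^2=1\pm\sqrt{1+|h|^2}$. By the implicit function theorem, the two points extend to analytic functions $x_w^+$ and $x_w^-$ on $M$. They depend only on the points $x_u$, $u\in N(w)$, are at distance $\sqrt2$ from these points, and satisfy $|x_w^+-x_w^-|>2$.

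\subsection{Removing the unwanted distances}

A neighbour of a top vertex has a spare degree of freedom, as the following claim shows.

\begin{claim}\label{cl:move}
Let $w$ be a top vertex and let $u\in N(w)$. There is a circle $C$ through $\bar x_u$ and $-\bar x_u$, and a path in $M$ starting at the base point, along which $x_u$ traces an arc of $C$ and all other $x_v$, $v\in V_0$, stay fixed.
\end{claim}

\begin{proof}
Suppose first that $u$ is not confined. Then $x_u$ occurs only in E1, and in at most $d-1$ equations. With the other points fixed, their solution set is either $\R^d$ or the intersection of a sphere with an affine subspace of dimension at least $2$. It contains $\pm\bar x_u$, so it contains a circle through these two points.

Now suppose that $u$ is confined. As $u$ has no twin, one of its neighbours has a twin. So $u$ has at most $d-2$ neighbours in $H$ that are not top vertices. Let $C$ be a great circle of the unit sphere through $\bar x_u$ that is orthogonal to the vectors $\bar x_v$ of all these neighbours, including those defined in Claim~\ref{cl:t}. Moving $x_u$ along $C$ preserves E1 and E3.

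To preserve E2, we choose $\nu$ continuously along the path so that
\begin{equation}\label{eq:omega}
\omega_g\in\bar\omega_g+\R\,\bar x_{t_g^*}\quad\text{for every free }g.
\end{equation}
This is enough. Indeed, for every $v\in X_g$, including $v=u$, the vector $x_v$ stays orthogonal to $\bar x_{t_g}$, $\bar x_{t_g^*}$ and all $\bar x_{\gamma_i}$, and hence to $\bar\omega_g$.

If $u\notin Y_g$, we keep the coefficients $\nu_{g,y}$ fixed. Let $u\in Y_g$. At the base point, the $r+2$ vectors of $B$ are independent: the first two are independent by O3, and $\bar x_{\zeta_i}$ is orthogonal to them and to $\bar x_{\rho_1},\dots,\bar x_{\rho_{i-1}}$, but not to $\bar x_{\rho_i}$. So their orthogonal complement has dimension $d-r-2=|Y|+1$. By O4, the vectors of $Y\cup\{t^*\}$ form a basis of this complement. The vector $x_u$ stays in the complement, because $u$ is adjacent to all of $B$. Hence the vectors of $Y\cup\{t^*\}$ remain a basis of it along a short arc. Let the $\nu_{g,y}$ be the coefficients of the $x_y$ in the expansion of $\bar\omega_g$ in this basis. Then~\eqref{eq:omega} holds.
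\end{proof}

\begin{claim}\label{cl:top}
Let $w$ be a top vertex and let $z$ be one of $x_w^+,x_w^-$. Let $z'$ be either $\pm x_v$ for some $v\in V_0\setminus N(w)$, or $x_{w'}^\pm$ for a top vertex $w'\ne w$. Then $|z-z'|^2-2$ is not identically zero on $M$.
\end{claim}

\begin{proof}
We choose $u\in N(w)$ as follows. In the first case, we require that $\bar x_v$ is not in the span of the vectors $\bar x_a$, $a\in N(w)\setminus\{u\}$. This is possible since $\bar x_v\ne0$ and the vectors of $N(w)$ form a basis. In the second case, we require $u\notin N(w')$. This is possible since $w$ and $w'$ have degree $d$ and lie in different classes.

Move $x_u$ as in Claim~\ref{cl:move}. Then $z'$ stays fixed. The point $z$ stays on the circle $D$ of points at distance $\sqrt2$ from all $\bar x_a$, $a\in N(w)\setminus\{u\}$. This circle contains the two unit normals to the span of these $d-1$ vectors. By~\eqref{eq:antipodal}, the point $\bar z'$ is not at distance $\sqrt2$ from both normals: in the first case it is not orthogonal to them, and in the second case it is not a unit vector. So at most two points of $D$ are at distance $\sqrt2$ from $\bar z'$.

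Suppose that $|z-z'|^2=2$ on all of $M$. By continuity, $z$ is then constant along the path. So an arc of $C$, and hence all of $C$, is at distance $\sqrt2$ from $\bar z$. As $\pm\bar x_u\in C$, we get $|\bar z|=1$ from~\eqref{eq:antipodal}, a contradiction.
\end{proof}

\subsection{Concluding the theorems}

\begin{proof}[Proof of Theorem~\ref{th:2}]
One direction is Claim~\ref{cl:lower}. For the other, we use the construction above. The finitely many functions in Claim~\ref{cl:top} are analytic and $M$ is connected, so there is a point of $M$ at which none of them vanishes. Fix such a point and place the classes of $G$ as follows.
\begin{itemize}
\item The class of a top vertex $w$ goes to $x_w^+$, and also to $x_w^-$ if it has two vertices.
\item Any other class of size at most two, with vertex $v$ in $H$, goes to $x_v$, and also to $-x_v$ if it has two vertices.
\item A large class has two independent unit vectors, at least one of which is $x_v$ with $v\in V_0$. The class goes to distinct points very close to $x_v$ on the great circle spanned by the two vectors.
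\end{itemize}

Adjacent vertices are at distance $\sqrt2$. For the class of a top vertex this holds by the definition of $x_w^\pm$. For two other classes of size one it is E1. In all remaining cases the two classes consist of unit vectors and span orthogonal subspaces, by E1, E3 and Claim~\ref{cl:t}.

Non-adjacent vertices are not at distance $\sqrt2$. For different classes this follows from~\eqref{eq:lowpairs} and the choice of the point of $M$, provided that each large class is placed close enough to its $x_v$. Within a class, all distances are either very small or at least $2$.

It follows that two vertices at the same point would have the same neighbourhood. But the vertices of each class were placed at distinct points, so the map is injective. Scaling by $1/\sqrt2$ gives a faithful realisation of $G$ in $\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
A $(d+1)$-staircase contains a vertex of degree at least $d+1$. So Theorem~\ref{th:2}, applied with $d+1$ in place of $d$, gives $\Dim(G)\le d+1$ for every graph of maximum degree at most $d$. The graph $K_{d,d}$ minus a matching of size $d-3$ has maximum degree $d$ and contains a $d$-staircase, so it attains the bound.
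\end{proof}

\section{Discussion}\label{sc:disc}

The condition in Theorem~\ref{th:2} is easy to test. In a graph of maximum degree at most $d$, the triples $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ of a $d$-staircase are classes $T$ and $T'$ of size three and degree $d$. For two such classes that are joined, consider the matrix of non-adjacencies between $N(T)\setminus T'$ and $N(T')\setminus T$. One has to decide whether its rows and columns can be permuted to make it triangular with non-zero diagonal. This is done by repeatedly deleting a row with a single non-zero entry, together with the column of that entry. Hence, for graphs of maximum degree at most $d$, faithful realisability in $\R^d$ can be decided in polynomial time. Without the degree restriction, the problem is NP-hard already in the plane~\cite{Sc}.

It would be interesting to go one dimension further. Which graphs of maximum degree $d$ have faithful dimension at most $d-1$? Cliques and $(d-1)$-staircases are obstructions, and we do not know the complete list.

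Both of these obstructions are dense. A $d$-regular graph on $n$ vertices imposes only $dn/2$ equations, so a count of parameters suggests that locally sparse graphs need about half as many dimensions. Is $\Dim(G)\le(1/2+o(1))d$ for all graphs of maximum degree $d$ and girth at least five?

\end{document}
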